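\documentclass{llncs}

\usepackage{times}
\usepackage{amssymb}

\title{SEFE with No Mapping via \\Pairing the Vertices of a Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\sefenomap}{{\sc SefeNoMap}}

\newenvironment{pf}[1][Proof]
{\par\medskip\noindent{\bf #1:}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\pagestyle{plain}

\maketitle

\begin{abstract}
Angelini, Evans, Frati, and Gudmundsson proved that any two planar graphs with $n$ and $n/2$ vertices have a simultaneous embedding with fixed edges and no mapping. The core of their result is that in every plane graph at least half of the vertices induce an outerplane graph. We give a short and elementary proof. It orders the vertices by visiting the faces of a triangulation, and then prunes a spanning tree two vertices at a time.
\end{abstract}

\section{Introduction} \label{se:introduction}

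A {\em simultaneous embedding} consists of planar drawings of several graphs on a common set of points. The notion is due to Bra{\ss} {\em et al.}~\cite{brass}; see~\cite{survey} for a survey. In the version {\em with no mapping}, one may choose which vertices of the different graphs share a point. In the version {\em with fixed edges}, edges are arbitrary Jordan arcs, but an edge common to two graphs must be drawn identically in both.

Angelini, Evans, Frati, and Gudmundsson~\cite{aefg} combined the two versions. A \sefenomap{} of planar graphs $G_1$ and $G_2$ is a pair of planar drawings $\Gamma_1$ and $\Gamma_2$ of these graphs such that: (i) every point representing a vertex in $\Gamma_2$ also represents a vertex in $\Gamma_1$; and (ii) whenever two points are joined by an edge in both drawings, the two edges are the same curve. Their main result is the following.

\begin{theorem} \label{th:sefe}
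If $G_1$ is a planar graph with $n$ vertices and $G_2$ is a planar graph with at most $\lceil n/2\rceil$ vertices, then $G_1$ and $G_2$ have a \sefenomap.
\end{theorem}

The difficulty lies in a statement about a single graph. All our graphs are finite and simple. A {\em plane graph} $G$ is a graph with a fixed planar drawing, and it is {\em outerplane} if every vertex is incident to the outer face. An induced subgraph $G[V']$ always keeps the drawing that it has in $G$.

\begin{theorem} \label{th:outerplane}
In every plane graph $G$ with $n$ vertices there is a set $V'$ of at least $n/2$ vertices such that $G[V']$ is outerplane.
\end{theorem}

In this paper we give a new proof of Theorem~\ref{th:outerplane}, and hence of Theorem~\ref{th:sefe}. We pass from one to the other as in~\cite{aefg}, using the same classical result on point sets. Recall that a {\em maximal} outerplane graph with at least three vertices is a cycle whose interior is triangulated by chords.

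\begin{lemma}[Gritzmann, Mohar, Pach, and Pollack~\cite{gmpp}; see also~\cite{bose}] \label{le:points}
Let $H$ be a maximal outerplane graph with $k\geq 3$ vertices, and let $P$ be a set of $k$ points, no three of them collinear. Then $H$ has a straight-line planar drawing with vertex set $P$ that has the same facial cycles and the same outer cycle as $H$.
\end{lemma}

\begin{pf}[Proof of Theorem~\ref{th:sefe}]
Let $G_2$ have $k$ vertices. The case $k\leq 2$ is trivial, so let $k\geq 3$. By F\'ary's theorem~\cite{fary}, $G_2$ has a straight-line planar drawing $\Gamma_2$. After a small perturbation, its vertex set $P$ has no three collinear points.

Fix a planar drawing $\Gamma$ of $G_1$. By Theorem~\ref{th:outerplane}, discarding vertices if necessary, we find a set $V'$ of exactly $k$ vertices such that $G_1[V']$ is outerplane. Ignoring the rest of $\Gamma$, add edges to $G_1[V']$ until it is a maximal outerplane graph $H$. Map $H$ homeomorphically, edge by edge, onto the drawing on $P$ given by Lemma~\ref{le:points}. The Jordan--Schoenflies theorem~\cite{mt} states that a homeomorphism between two simple closed curves extends to a homeomorphism of the plane. Applying it to each face of $H$ and gluing the pieces, we extend our map to a homeomorphism $\varphi$ of the plane.

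Now $\Gamma_1=\varphi(\Gamma)$ is a planar drawing of $G_1$ that places $V'$ on $P$. In both $\Gamma_1$ and $\Gamma_2$, every edge between two points of $P$ is a straight-line segment. Hence the two drawings form a \sefenomap.
\end{pf}

The proof of Theorem~\ref{th:outerplane} in~\cite{aefg} is an induction on the outerplane levels of $G$. It maintains a counting invariant on contracted block-cutvertex trees and requires several pages of case analysis.

The other proofs we know of go through {\em connected dominating sets}, that is, vertex sets that induce a connected graph and contain a neighbor of every other vertex. Deleting such a set from a plane graph leaves all the remaining vertices on one face; see~\cite{bdhmo,emy}. Albertson, Berman, Hutchinson, and Thomassen~\cite{abht} proved that every maximal plane graph with $n\geq 4$ vertices has a spanning tree with no vertex of degree two. The non-leaves of that tree form a connected dominating set of size at most $n/2-1$. Chen, Ren, and Shan~\cite{crs} extended this result to connected, locally connected graphs. By a much longer argument, Bose {\em et al.}~\cite{bdhmo} lowered the size to $10n/21$, which improves the constant $1/2$ in Theorem~\ref{th:sefe} to $11/21$.

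Our proof also builds a connected dominating set, but it uses none of these results. The closest earlier argument is that of Chen, Ren, and Shan, which we describe from memory. They grow a spanning subgraph one triangle at a time, obtaining a {\em weak $2$-tree}, and dismantle it by repeatedly removing two vertices with a common neighbor. We borrow both ideas. Their main work is to find a pair whose removal leaves a weak $2$-tree again. We observe that no such reduction lemma is needed: if the common neighbor of each pair {\em precedes} both its members in a fixed vertex order, then connectivity is automatic. The pairs can then be read off a rooted tree by the standard pruning that splits a tree into paths of length two, a decomposition that goes back to Kotzig~\cite{kotzig}.

\section{Proof of Theorem~\ref{th:outerplane}} \label{se:outerplane}

The theorem is trivial for $n\leq 2$, so let $n\geq 3$. Deleting edges from an outerplane graph leaves it outerplane. We may therefore add edges to $G$ and assume that it is {\em maximal}, so that every face, including the outer one, is a triangle. We will prove the following.

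\begin{lemma} \label{le:main}
There are an order $v_1,\dots,v_n$ of the vertices of $G$, with $v_1$ incident to the outer face, and a set $B$ of at most $n/2$ vertices, such that every vertex other than $v_1$ has an earlier neighbor in $B$.
\end{lemma}

To derive Theorem~\ref{th:outerplane}, let $V'=V(G)\setminus B$, so that $|V'|\geq n/2$. We have $v_1\in B$, because $v_2$ has an earlier neighbor in $B$. Thus the point $v_1$ lies in the outer face of $G[V']$. Start from any $v\in V'$ and keep moving to an earlier neighbor in $B$. This traces a path that ends at $v_1$ and meets the drawing of $G[V']$ only at $v$. Hence $v$ is incident to the outer face of $G[V']$, as required.

We first choose the order.

\begin{lemma} \label{le:order}
There is an order $v_1,\dots,v_n$ of the vertices of $G$, starting with the three vertices of the outer face, such that every $v_i$ with $i\geq 3$ forms a triangle with two earlier vertices.
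\end{lemma}

\begin{pf}
The dual graph of $G$ is connected. So we can list the faces, starting with the outer one, in such a way that each later face shares an edge with an earlier face. Order the vertices by their first appearance in this list. Each face after the first brings at most one new vertex, and this vertex forms a triangle with the ends of the shared edge.
\end{pf}

We now choose $B$, spending one vertex of $B$ on every two vertices of $G$.

\begin{pf}[Proof of Lemma~\ref{le:main}]
Let $<$ be the order of Lemma~\ref{le:order}. For every vertex $v\neq v_1,v_2$, fix a triangle with vertices
\[
a(v)<p(v)<v,
\]
and set $p(v_2)=v_1$. Making $p(v)$ the parent of $v$ defines a spanning tree $T$ rooted at $v_1$, in which $v_2$ is the only child of $v_1$.

Start with $B=\emptyset$. While $T$ has at least three vertices, let $v$ be a deepest vertex of $T$, so that $v\neq v_1,v_2$, and do the following.
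\begin{itemize}
\item If $v$ has a sibling $w$ in $T$, delete $v$ and $w$ from $T$ and put $p(v)$ in $B$.
\item Otherwise, delete $v$ and $p(v)$ from $T$ and put $a(v)$ in $B$.
\end{itemize}
The first step deletes two leaves, and the second deletes a non-root vertex together with its only descendant. So $T$ remains a tree rooted at $v_1$. In both steps, the vertex put in $B$ is an earlier neighbor in $G$ of both deleted vertices; it does not matter whether that vertex is still in $T$.

If $n$ is odd, we stop after $(n-1)/2$ steps with only $v_1$ left. If $n$ is even, we stop after $(n-2)/2$ steps with $v_1$ and $v_2$ left, and we put $v_1$ in $B$. In both cases $|B|\leq n/2$, and every vertex other than $v_1$ has an earlier neighbor in $B$.
\end{pf}

This completes the proofs of Theorems~\ref{th:outerplane} and~\ref{th:sefe}.

\section{Conclusions} \label{se:conclusions}

We obtained the $n/2$ bound of Angelini {\em et al.}~\cite{aefg} from one traversal of the faces of a triangulation and one pruning of a tree. Their complementary result on planar partial $3$-trees is independent of this bound, and we have not considered it.

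The best constant in Theorem~\ref{th:outerplane} is asymptotically at least $11/21$~\cite{bdhmo} and at most $11/18$~\cite{emy}. Our proof works for any traversal of the faces. Does a careful choice of the traversal give an equally short proof of a constant larger than $1/2$? We also do not know the answer to the question of~\cite{aefg} whether Theorem~\ref{th:sefe} still holds when both graphs have $n$ vertices.

\begin{thebibliography}{99}

\bibitem{abht}
M.~O. Albertson, D.~M. Berman, J.~P. Hutchinson, and C.~Thomassen.
Graphs with homeomorphically irreducible spanning trees.
{\em J. Graph Theory}, 14(2):247--258, 1990.

\bibitem{aefg}
P.~Angelini, W.~Evans, F.~Frati, and J.~Gudmundsson.
SEFE without mapping via large induced outerplane graphs in plane graphs.
{\em J. Graph Theory}, 82(1):45--64, 2016. Preprint arXiv:1309.4713, 2013.

\bibitem{survey}
T.~Bl\"asius, S.~G. Kobourov, and I.~Rutter.
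Simultaneous embedding of planar graphs.
In {\em Handbook of Graph Drawing and Visualization}. CRC Press, 2013.

\bibitem{bose}
P.~Bose.
On embedding an outer-planar graph in a point set.
{\em Comput. Geom.}, 23(3):303--312, 2002.

\bibitem{bdhmo}
P.~Bose, V.~Dujmovi\'c, H.~Houdrouge, P.~Morin, and S.~Odak.
Connected dominating sets in triangulations.
In {\em ICALP 2026}, LIPIcs 374, article 41, 2026. arXiv:2312.03399.

\bibitem{brass}
P.~Bra{\ss}, E.~Cenek, C.~A. Duncan, A.~Efrat, C.~Erten, D.~Ismailescu, S.~G. Kobourov, A.~Lubiw, and J.~S.~B. Mitchell.
On simultaneous planar graph embeddings.
{\em Comput. Geom.}, 36(2):117--130, 2007.

\bibitem{crs}
G.~Chen, H.~Ren, and S.~Shan.
Homeomorphically irreducible spanning trees in locally connected graphs.
{\em Combin. Probab. Comput.}, 21:107--111, 2012.

\bibitem{emy}
K.~Enami, N.~Matsumoto, and T.~Yashima.
Contributions to conjectures on planar graphs: Induced subgraphs, treewidth, and dominating sets.
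arXiv:2506.10471, 2025.

\bibitem{fary}
I.~F\'ary.
On straight line representation of planar graphs.
{\em Acta Sci. Math. (Szeged)}, 11:229--233, 1948.

\bibitem{gmpp}
P.~Gritzmann, B.~Mohar, J.~Pach, and R.~Pollack.
Embedding a planar triangulation with vertices at specified points.
{\em Amer. Math. Monthly}, 98(2):165--166, 1991.

\bibitem{kotzig}
A.~Kotzig.
From the theory of finite regular graphs of degree three and four (in Slovak).
{\em \v{C}asopis P\v{e}st. Mat.}, 82:76--92, 1957.

\bibitem{mt}
B.~Mohar and C.~Thomassen.
{\em Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\end{thebibliography}

\end{document}
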